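\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}

\title{Orthogonal residuals and zeros of optimal approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30E10 (primary), 46E22, 42C05 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of B\'en\'eteau, Khavinson, Liaw, Seco, and Sola:
if $f(0)\neq0$, then a polynomial $p$ minimizing the Dirichlet-type norm
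$\|pf-1\|_\alpha$ over all polynomials of degree at most $n$ has no zeros in the closed
disk $|z|\le\min\{1,2^{\alpha/2}\}$. The proof consists of computing one norm in two
ways. It needs less than optimality, and so it also shows that quotients of consecutive
minimizers tend to $1$ uniformly on the same closed disk.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to locate the zeros of optimal approximants with as few tools as
possible. For $\alpha\in\RR$, the \emph{Dirichlet-type space} $D_\alpha$ is the Hilbert
space of analytic functions $g=\sum_{k\ge0}a_kz^k$ on the unit disk $\DD$ for which
\begin{equation}\label{norm}
\|g\|_\alpha^2=\sum_{k=0}^\infty(k+1)^\alpha|a_k|^2
\end{equation}
is finite. Taking $\alpha=-1,0,1$ gives the Bergman space, the Hardy space $H^2$, and the
Dirichlet space. Since $(k+2)^\alpha\le2^{|\alpha|}(k+1)^\alpha$, each $D_\alpha$ is
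closed under multiplication by polynomials. We write $\Pol_n$ for the polynomials of
degree at most $n$.

\begin{definition}
Given a nonzero $f\in D_\alpha$ and $n\ge0$, the \emph{optimal approximant} of order $n$
to $1/f$ is the polynomial $p_n\in\Pol_n$ whose \emph{residual} $p_nf-1$ has the least
possible norm. Equivalently, $p_nf$ is the orthogonal projection of $1$ onto
$f\cdot\Pol_n$.
\end{definition}

These polynomials were used in \cite{BCLSS} to study cyclic vectors, and in $H^2$ they
had appeared earlier in filter design; see the survey \cite{BC}. How close to the origin
can their zeros come? B\'en\'eteau, Khavinson, Liaw, Seco, and Sola
\cite[Theorem 4.2]{BKLSS16} proved the following two statements, in which
$f\in D_\alpha$, $f(0)\ne0$, and $n\ge0$ are arbitrary.

\begin{theoremA}
If $\alpha\ge0$, then every zero $\lambda$ of $p_n$ satisfies $|\lambda|>1$.
\end{theoremA}

\begin{theoremB}
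If $\alpha<0$, then every zero $\lambda$ of $p_n$ satisfies $|\lambda|>2^{\alpha/2}$.
\end{theoremB}

The case $\alpha=0$ goes back to Chui \cite{Chui}. It is a form of the classical theorem
on zeros of orthogonal polynomials on the circle \cite[Chapter 1]{Simon}, for which a
short proof in the language of linear prediction is given in \cite{VTK}. Another argument
specific to $H^2$ appears in \cite[Section 4]{BCFKMM}.

We know of two proofs that work beyond $H^2$. Both write $p_nf=(z-\lambda)g$, as we shall,
and both rest on the relation $p_nf\perp zg$. In \cite{BKLSS16}, this relation is obtained
by recognizing $p_nf$ as a reproducing kernel, and Pythagoras' theorem is then applied in
the manner of an argument attributed to Landau. In \cite[Section 2]{BKLSS19} and
\cite[Section 4]{BC}, the problem is reduced to $n=1$, the zero is computed as
$\lambda=\|zg\|_\alpha^2/\langle g,zg\rangle_\alpha$, and one applies the Cauchy--Schwarz
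inequality and excludes its case of equality.

Our proof does without the relation $p_nf\perp zg$. It reads both theorems off the norm of
\begin{equation}\label{split}
zg-1=\lambda g+(p_nf-1).
\end{equation}
This splitting is not new. Centner, Cheng, and Felder \cite[Sections 4 and 5]{CCF} combine
it with Pythagorean inequalities to estimate the zero of a linear approximant in $H^p$,
$p\ne2$, while quoting \cite{BKLSS16} for $p=2$. Theirs is the closest earlier argument
known to us. Our observation is that in $D_\alpha$, where no constants are lost,
\eqref{split} alone yields Theorems A and B, boundary circles included. The earlier proofs
are already short, so the saving is one of steps rather than pages; Remark~\ref{compare}
says exactly what is saved.

Section~\ref{s-example} illustrates the idea with $f=1-z$. Section~\ref{s-main} contains
the proof, which depends on nothing but the definitions above. In Section~\ref{s-ratio} we
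apply the same argument to polynomials that are not optimal.

\section{A motivating example}\label{s-example}

\begin{example}\label{ex}
Let $f=1-z$ in $H^2$. The polynomials in $\Pol_1$ whose residual is orthogonal to $f$ are
$p=(1+b)/2+bz$, with $b\in\CC$, and for these
\[
pf-1=\frac{b-1}{2}(1+z)-bz^2 .
\]
If $b\ne0$, then $p$ vanishes at $\lambda=-(1+b)/(2b)$, and
\[
1-\|pf-1\|_0^2=\frac{|1+b|^2-4|b|^2}{2}=2|b|^2\left(|\lambda|^2-1\right).
\]
Thus $\lambda$ lies outside $\overline{\DD}$ exactly when $p$ has a smaller error than the
zero polynomial. The optimal approximant, which corresponds to $b=1/3$, is only one of
many such $p$.
\end{example}

This suggests that a single orthogonality relation, together with an error smaller than
$1$, should suffice in general.

\section{Residuals and zeros of optimal approximants}\label{s-main}

Set $\rho_\alpha=\min\{1,2^{\alpha/2}\}$. Theorems A and B together read as follows.

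\begin{theorem}\label{main}
Let $\alpha\in\RR$ and $n\ge0$, and let $f\in D_\alpha$ satisfy $f(0)\neq0$. If
$p_n(\lambda)=0$, then $|\lambda|>\rho_\alpha$.
\end{theorem}

\begin{proof}
The residual $p_nf-1$ is orthogonal to $f\cdot\Pol_n$, and its norm is less than
$\|1\|_\alpha=1$ because $\langle f,1\rangle_\alpha=f(0)\neq0$. Put
$g=p_nf/(z-\lambda)=\sum_k a_kz^k$, an element of $f\cdot\Pol_n$. Then
$zg-1=\lambda g+(p_nf-1)$ is an orthogonal sum, so
\begin{equation}\label{key}
\begin{split}
1+\sum_{k=0}^\infty(k+2)^\alpha|a_k|^2=\|zg-1\|_\alpha^2
&=\|p_nf-1\|_\alpha^2+\|\lambda g\|_\alpha^2\\
&<1+\sum_{k=0}^\infty|\lambda|^2(k+1)^\alpha|a_k|^2 .
\end{split}
\end{equation}
Hence, for at least one $k\ge0$, we have
$|\lambda|^2>\left(\frac{k+2}{k+1}\right)^\alpha\ge\min\{1,2^\alpha\}$.
\end{proof}

We add three comments, none of which is needed for the proof.

\begin{remark}\label{compare}
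The first equality in \eqref{key} is the definition \eqref{norm}, and the second is
Pythagoras' theorem. The one strict inequality is supplied directly by the hypothesis
$f(0)\ne0$. There is no kernel, no reduction to degree one, no formula for $\lambda$, and
no case of equality to exclude. We never divide by a norm or an inner product, and the
points $\lambda=0$, $|\lambda|=\rho_\alpha$, and the zeros of $f$ need no separate
treatment.

Since $\|p_nf\|_\alpha^2=1-\|p_nf-1\|_\alpha^2$, the equalities in \eqref{key} are
equivalent to the identity
$|\lambda|^2\|g\|_\alpha^2=\|zg\|_\alpha^2+\|p_nf\|_\alpha^2$ of \cite{BKLSS16}. The two
derivations nevertheless use different hypotheses. We test the residual against $g$,
whereas \cite{BKLSS16} and \cite{BKLSS19} in effect test it against $zg$. For the
polynomials of Example~\ref{ex} with $b\ne0,1/3$, the first relation holds and the second
fails.
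\end{remark}

\begin{remark}
Some use of Hilbert space geometry is unavoidable. On the space of power series with
$\ell^s$ coefficients, $1<s<\infty$, $s\neq2$, multiplication by $z$ is an isometry, and
yet optimal approximants can vanish in $\DD$; see \cite{CRS}.
\end{remark}

\begin{remark}
For $\alpha<0$, a second look at \eqref{key} improves the radius to $(3/2)^{\alpha/2}$.
Let $t=1-\|p_nf-1\|_\alpha^2\in(0,1]$. The equalities in \eqref{key} say that
\[
t=\sum_{k=0}^\infty\left(|\lambda|^2(k+1)^\alpha-(k+2)^\alpha\right)|a_k|^2 .
\]
Moreover, $\|p_nf-1\|_\alpha^2=\langle p_nf-1,-1\rangle_\alpha=1+\lambda a_0$, so
$\lambda a_0=-t$ and $a_0\ne0$. The term with $k=0$ is therefore
$t^2-2^\alpha|a_0|^2<t$. Consequently some term with $k\ge1$ is positive, and
$|\lambda|^2>(3/2)^\alpha$. We claim no novelty for this bound: explicit improvements on
$2^{\alpha/2}$ are already in \cite{BKLSS19}, where the best radius is also expressed
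through the norm of a Jacobi matrix.
\end{remark}

\section{Non-optimal polynomials and consecutive approximants}\label{s-ratio}

In the proof of Theorem~\ref{main}, the function $g$ lies in the smaller space
$f\cdot\Pol_{n-1}$. The leading coefficient of the polynomial therefore need not be
optimal.

\begin{proposition}\label{general}
Let $f\in D_\alpha$, $n\ge1$, and $p\in\Pol_n$. Suppose that $pf-1$ is orthogonal to
$f\cdot\Pol_{n-1}$ and that $\|pf-1\|_\alpha<1$. Then $p$ has no zeros in the disk
$|z|\le\rho_\alpha$.
\end{proposition}

\begin{proof}
If $p(\lambda)=0$, then $g=pf/(z-\lambda)$ belongs to $f\cdot\Pol_{n-1}$. Hence
\eqref{key} holds with $p$ in place of $p_n$, and $|\lambda|>\rho_\alpha$ as before.
\end{proof}

This extra freedom turns non-vanishing into an estimate. Write $d_n=\|p_nf-1\|_\alpha$.

\begin{corollary}\label{ratio}
Let $f\in D_\alpha$ satisfy $f(0)\ne0$, and let $n\ge1$. Then
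\begin{equation}\label{ratiobound}
\left|1-\frac{p_{n-1}(z)}{p_n(z)}\right|^2\le\frac{d_{n-1}^2-d_n^2}{1-d_n^2},
\qquad |z|\le\rho_\alpha .
\end{equation}
In particular, $p_{n-1}/p_n\to1$ uniformly on this closed disk, whether or not $f$ is
cyclic.
\end{corollary}

\begin{proof}
Let $r=p_n-p_{n-1}$. The function $rf$ is the difference of two residuals, so it is
orthogonal to $f\cdot\Pol_{n-1}$. It lies in $f\cdot\Pol_n$, so it is also orthogonal to
$p_nf-1$. Thus, for every $c\in\CC$, the residual of $p_n+cr$ is orthogonal to
$f\cdot\Pol_{n-1}$ and has squared norm $d_n^2+|c|^2\|rf\|_\alpha^2$. Taking $c=-1$ shows
that $\|rf\|_\alpha^2=d_{n-1}^2-d_n^2$.

Fix $\lambda$ with $|\lambda|\le\rho_\alpha$. By Theorem~\ref{main}, $p_n(\lambda)\ne0$.
If $r(\lambda)=0$, then \eqref{ratiobound} is trivial at $\lambda$. Otherwise, choose
$c=-p_n(\lambda)/r(\lambda)$. Then $p_n+cr$ vanishes at $\lambda$, and
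Proposition~\ref{general} forces
\[
d_n^2+|c|^2\left(d_{n-1}^2-d_n^2\right)\ge1,
\]
which is \eqref{ratiobound} at $\lambda$. Finally, the sequence $(d_n)$ is non-increasing
and $d_0<1$, so the right-hand side of \eqref{ratiobound} tends to $0$.
\end{proof}

\begin{remark}
In $H^2$, Corollary~\ref{ratio} is a familiar consequence of the Szeg\H{o} recursion
\cite[Chapter 1]{Simon}. The bound can be attained. In Example~\ref{ex} we have $p_0=1/2$,
$p_1=(2+z)/3$, $d_0^2=1/2$, and $d_1^2=1/3$, and both sides of \eqref{ratiobound} equal
$1/4$ on the whole unit circle.
\end{remark}

\end{document}
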